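\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\dg}{\mathrm d_P}
\title{Point weights, line degrees, and ordinary lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kroeker and Lund proved that among any $n$ points affinely spanning
$\C^d$ there is one on at least $n+1-2n/(d+1)$ spanned lines.
We give a short, self-contained proof of the stronger inequality
\[
\sum_{p\in P}\frac{2}{n+1-\dg(p)}\ge d+1,
\]
where $\dg(p)$ counts the lines spanned by the set $P$ that pass
through $p$. The proof weights the points by minimizing an explicit
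function attached to the lines. It needs neither isotropic position
nor contraction of a flat.

We also shorten the proof of their quadratic bound on ordinary lines
in $\C^3$, with the same constants.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A finite point set \emph{spans} each line that contains two or more of
its points. The weak Dirac theorem of Beck~\cite{Beck} and of
Szemer\'edi and Trotter~\cite{ST} finds, among any $n$ noncollinear
points of the real plane, a point on $\Omega(n)$ spanned lines.
Han~\cite{Han} obtained the constant $1/3$ from an inequality of
Langer~\cite{Langer}. This constant is also valid, and optimal, in the
complex plane; see de Zeeuw~\cite{deZeeuw}.

In high dimension the constant approaches one. This follows from the
rank bounds for design matrices of Barak, Dvir, Wigderson, and
Yehudayoff~\cite{BDWY}. For sets spanning $\C^d$, Dvir, Saraf, and
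Wigderson~\cite{DSW} reached $1-12/d$, and Dadush, Eisenbrand,
Pinchasi, Rothvoss, and Singer~\cite{DEPRS} reached $1-4/(d+1)$.
Kroeker and Lund~\cite{KL} recently found the exact bound. From it they
deduced the maximum size, in every rank, of a simple
complex-representable matroid with no $U_{2,\ell}$-minor, as well as
column bounds for integer matrices. Our main purpose is to give a
simpler proof of their degree theorem.

\subsection{Results on degrees and ordinary lines}

Let $\dg(p)$ be the number of lines spanned by $P$ that contain the
point $p\in P$. A line with exactly two points of $P$ is
\emph{ordinary}. We let $o_P(p)$ count the ordinary lines containing
$p$, and $t_2(P)$ count all ordinary lines.

\paragraph{Line degrees.}
The theorem in question is the following.

\begin{theorem}[Degree bounds {\cite[Theorem~1.3]{KL}}]
\label{thm:degree}
Every $n$-point set $P$ that affinely spans $\C^d$, where $d\ge2$,
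has a point $p$ satisfying both
\[
\dg(p)\ge n+1-\frac{2n}{d+1}
\qquad\text{and}\qquad
o_P(p)\ge n+3-\frac{4n}{d+1}.
\]
\end{theorem}

We obtain it by taking the largest term of a sum over all points.

\begin{theorem}[Reciprocal degree inequality]\label{thm:sum}
Every $n$-point set $P$ that affinely spans $\C^d$ satisfies
\begin{equation}\label{eq:sum}
\sum_{p\in P}\frac{2}{n+1-\dg(p)}\ge d+1.
\end{equation}
\end{theorem}

We know of no earlier statement of this inequality.
Section~\ref{sec:sharpness} describes some of its equality cases.

\paragraph{Ordinary lines.}
The other principal geometric result of~\cite{KL} settles a question
of Basit, Dvir, Saraf, and Wolf~\cite{BDSW}. We give a shorter proof
of it as well.

\begin{theorem}[Ordinary lines in $\C^3$ {\cite[Theorem~1.2]{KL}}]
\label{thm:ordinary}
Let $0\le\alpha<1$. If $P$ is a set of $n\ge1$ points in $\C^3$ with
at most $\alpha n$ in any plane, then
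\[
t_2(P)\ge\min\left\{\frac1{40},\frac{1-\alpha}{2}\right\}n^2.
\]
\end{theorem}

\subsection{Proof ideas and relation to earlier work}

The proof of Theorem~\ref{thm:degree} in~\cite{KL}, which is the only
earlier one we know, moves the configuration into nearly isotropic
position by Barthe's theorem~\cite{Barthe}. It then compares second
moments, as de Borbon and Panov~\cite{dBP} did for hyperplane
arrangements. Since a flat with many points obstructs isotropic
position, that proof must first choose a flat, contract it, and follow
the lines that collapse in the quotient.

We avoid the obstruction by asking for a different normalization.
Given positive weights on $P$, the \emph{leverage} of a point is the
largest share of the weighted squared norm of an affine function that
the point can carry. The leverages always sum to $d+1$. Since the lines
through $p$ partition the remaining points, the leverage of $p$ in $P$
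is bounded in terms of its leverages in those lines. It therefore
suffices that, on average over the lines $L$ through each point, its
leverage in $L$ be the uniform value $2/|P\cap L|$. Such weights exist
for \emph{every} configuration. They minimize a function built from
$2\times2$ determinants, and the only geometric fact needed for the
minimum to exist is that the points are distinct.

Leverage is a standard notion from least-squares regression. Rescaling
before taking a trace is the basic idea of the design-matrix
method~\cite{BDWY,DSW}, and finding a scaling by optimizing a
determinant is familiar from Barthe's work~\cite{Barthe}; see also
\cite[Appendix~A]{KL}. The new steps are to optimize the determinants
of the lines in place of that of the whole set, and to bound the
leverage one point at a time.

For Theorem~\ref{thm:ordinary} we keep the fourth-moment strategy of
Kroeker and Lund and simplify two steps. Their inequality for collinear
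triples, originally proved with Lagrange multipliers, becomes the
evaluation of a convex function at the vertices of a cube. Also, a line
containing half of the points can be handled by counting alone. This
removes the need for approximate isotropy and for a separate estimate
on long lines. We do not reprove the result of~\cite{KL} on the number
of high-degree points outside a flat.

\paragraph{Conventions.}
Flats and affine functions are complex, and $v^*$ is the conjugate
transpose of $v$. The letter $L$ ranges over the lines spanned by $P$.
We identify $L$ with $P\cap L$ and put $s_L:=|L|$. Since the lines
through $p$ partition $P\setminus\{p\}$, we have
\begin{equation}\label{eq:deficit}
\sum_{L\ni p}(s_L-2)=n-1-\dg(p).
\end{equation}

\section{Weights and leverage}\label{sec:weights}

\subsection{The leverage of a point}

Give each $p\in P$ a weight $w_p>0$. For a nonempty set $X\subseteq P$
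of affine dimension $r-1$, let $V_X$ be the $r$-dimensional space of
restrictions to $X$ of affine functions. Define a Hermitian norm on
$V_X$, and the leverage of $p\in X$, by
\[
\|f\|_X^2:=\sum_{q\in X}w_q|f(q)|^2,
\qquad
\tau_X(p):=\max_{0\ne f\in V_X}\frac{w_p|f(p)|^2}{\|f\|_X^2}.
\]
Constant functions show that $\tau_X(p)>0$. If $f_1,\ldots,f_r$ is an
orthonormal basis of $V_X$, then Cauchy--Schwarz gives
\begin{equation}\label{eq:trace}
\tau_X(p)=w_p\sum_{i=1}^r|f_i(p)|^2,
\qquad\text{and hence}\qquad
\sum_{p\in X}\tau_X(p)=r.
\end{equation}

Fix affine coordinates $x_p\in\C^{r-1}$ on the span of $X$, and put
\[
v_p:=(x_p,1)\in\C^r,\qquad D_X(w):=\det\sum_{p\in X}w_pv_pv_p^*.
\]
Then
\begin{equation}\label{eq:derivative}
w_p\frac{\partial}{\partial w_p}\log D_X=\tau_X(p).
\end{equation}
Indeed, $D_X$ is the Gram determinant of a fixed basis of $V_X$, and
another basis changes it only by a constant factor. We may therefore
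use a basis that is orthonormal at the given $w$. The derivative of the
determinant at the identity is the trace, so the left side of
\eqref{eq:derivative} is $w_p\sum_i|f_i(p)|^2$.

\subsection{Choosing the weights}

\begin{lemma}[Balanced weights]\label{lem:weights}
Every finite set $P\subset\C^d$ has positive weights for which
\begin{equation}\label{eq:balance}
\sum_{L\ni p}s_L^2\,\tau_L(p)=2\sum_{L\ni p}s_L
\qquad\text{for all }p\in P.
\end{equation}
\end{lemma}

\begin{proof}
For a line we have
$D_L(w)=\sum_{\{p,q\}\subseteq L}|x_p-x_q|^2w_pw_q$, with all
coefficients positive. Put
\[
R_L(w):=\frac{D_L(w)^{s_L}}{\prod_{p\in L}w_p^2},
\qquad
\Phi(w):=\sum_L s_L\log R_L(w).
\]
By \eqref{eq:derivative},
$w_p\,\partial\Phi/\partial w_p=\sum_{L\ni p}s_L(s_L\tau_L(p)-2)$.
It is thus enough to show that $\Phi$ attains a minimum on
$(0,\infty)^P$.

If $L$ is ordinary, then $R_L$ is constant. Otherwise, list its weights
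as $w_1\ge\cdots\ge w_s$, where $s\ge3$. We have $D_L\ge cw_1w_2$ for
some $c>0$ independent of $w$, and
$w_1\cdots w_s\le w_1w_2^{s-2}w_s$. Hence
\[
R_L\ge c^s\left(\frac{w_1}{w_2}\right)^{s-2}
\left(\frac{w_2}{w_s}\right)^2\ge c^s\,\frac{w_1}{w_s}.
\]
In particular, every term of $\Phi$ is bounded below. So there is a
constant $K\ge1$ such that $\Phi(w)\le\Phi(1,\ldots,1)$ forces
$w_p/w_q\le K$ whenever $p$ and $q$ span a nonordinary line.

Consider the graph on $P$ formed by these pairs. Each $R_L$ is
homogeneous of degree zero, so multiplying all weights in one component
by a common factor preserves $\Phi$. We may thus give one point of each
component weight $1$. Then $\Phi(w)\le\Phi(1,\ldots,1)$ confines $w$ to
the compact box $[K^{-|P|},K^{|P|}]^P$, and the minimum is attained.
\end{proof}

\section{Degree bounds}\label{sec:degrees}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Use the weights of Lemma~\ref{lem:weights}, and fix $p\in P$. Choose
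$f\in V_P$ attaining the maximum that defines $\tau_P(p)$, scaled so
that $w_p|f(p)|^2=1$. Then $\|f\|_P^2=1/\tau_P(p)$. On each line $L$
through $p$, the definition of $\tau_L(p)$ and the
arithmetic--geometric mean inequality give
\[
\|f\|_L^2\ge\frac1{\tau_L(p)}\ge s_L-\frac{s_L^2\,\tau_L(p)}4.
\]
These lines partition $P\setminus\{p\}$, so \eqref{eq:balance} and
\eqref{eq:deficit} yield
\[
\frac1{\tau_P(p)}
=1+\sum_{L\ni p}\bigl(\|f\|_L^2-1\bigr)
\ge1+\sum_{L\ni p}\left(\frac{s_L}2-1\right)
=\frac{n+1-\dg(p)}2.
\]
Take reciprocals and sum over $p$. Since $\sum_p\tau_P(p)=d+1$ by
\eqref{eq:trace}, this proves \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Some term of \eqref{eq:sum} is at least $(d+1)/n$, and the
corresponding point has $\dg(p)\ge n+1-2n/(d+1)$. Each of the
$\dg(p)-o_P(p)$ nonordinary lines through $p$ adds at least one to
\eqref{eq:deficit}. Therefore
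$o_P(p)\ge2\dg(p)-n+1\ge n+3-4n/(d+1)$.
\end{proof}

\section{Dowling geometries and sharpness}\label{sec:sharpness}

The cyclic Dowling geometry of rank $r\ge3$ and order $t$ is
representable over $\C$ and has $n=r+t\binom r2$ points. Contracting
any point and simplifying gives the geometry of rank $r-1$ and the same
order~\cite{Dowling}. Hence every point has
\[
n+1-\dg(p)=2+t(r-1)=\frac{2n}r.
\]
As observed in~\cite{KL}, these sets attain the first bound of
Theorem~\ref{thm:degree} with $d=r-1$. They also attain \eqref{eq:sum},
as do single points and collinear sets.

Equality in \eqref{eq:sum} is moreover preserved by direct sums. If two
configurations are placed in affinely independent flats, every line
joining them is ordinary. By \eqref{eq:deficit}, each term of
\eqref{eq:sum} is then unchanged, while the two values of $d+1$ add.
For example, $n-1$ collinear points and one point off their line give
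equality in \eqref{eq:sum}, although their maximum degree is $n-1$.

\section{Ordinary lines in dimension three}\label{sec:ordinary}

We now prove Theorem~\ref{thm:ordinary}. Nothing in this section is
needed for the degree bounds.

\subsection{Isotropic position}

The following is a special case of a well-known normalization
\cite{Barthe,Forster}; see also~\cite{dBP}. We include the usual
greedy-basis argument, which is short because the hypotheses are strict
inequalities.

\begin{lemma}[Isotropic position]\label{lem:isotropic}
Let $P$ be a set of $n\ge1$ points in $\C^3$, with fewer than $n/2$ on
each line and fewer than $3n/4$ in each plane. Then there are unit
vectors $u_p\in\C^4$, for $p\in P$, such that
$\sum_pu_pu_p^*=(n/4)I_4$ and any three collinear points receive
linearly dependent vectors.
\end{lemma}

\begin{proof}
The hypotheses force $n>4$ and imply that $P$ spans $\C^3$. Put
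\[
\Psi(w):=\log D_P(w)-\frac4n\sum_p\log w_p.
\]
Given $w$, number the points so that $z_k:=\log w_k$ is nonincreasing.
Let $\rho_k$ be the rank of $v_1,\ldots,v_k$, so that $\rho_0=0$ and
$\rho_n=4$. For $1\le k<n$, the hypotheses give $k<\rho_kn/4$, and so
$\rho_k-4k/n\ge1/n$. The vectors at which the rank increases form a
basis. Keeping only its term in the Cauchy--Binet expansion of $D_P$
gives
\[
\log D_P(w)\ge C+\sum_{k=1}^n(\rho_k-\rho_{k-1})z_k,
\]
where $C$ is the minimum of $\log|\det(v_p)_{p\in B}|^2$ over all bases
$B$. Summing by parts,
\[
\Psi(w)\ge C+\sum_{k=1}^{n-1}\left(\rho_k-\frac{4k}n\right)(z_k-z_{k+1})
\ge C+\frac{z_1-z_n}n.
\]
Since $\Psi$ is invariant under a common scaling of the weights, it
attains a minimum. There $\tau_P(p)=4/n$ for all $p$, by
\eqref{eq:derivative}. For an orthonormal basis $f_1,\ldots,f_4$ of
$V_P$, the vectors $u_p:=\sqrt{nw_p/4}\,(f_1(p),\ldots,f_4(p))$ have
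the required properties, by \eqref{eq:trace} and because each $f_i$ is
affine.
\end{proof}

\subsection{A fourth-moment bound for triples}

The next inequality is the three-point case of \cite[Lemma~6.2]{KL}.
Our proof uses the standard identification of the complex projective
line with a real sphere.

\begin{lemma}[Dependent triples]\label{lem:triple}
Let $u_1,u_2,u_3$ be linearly dependent unit vectors, and put
$y_{ij}:=4|\langle u_i,u_j\rangle|^2-1$. Then
$\sum_{i<j}y_{ij}^2\le11\sum_{i<j}y_{ij}$.
\end{lemma}

\begin{proof}
We may take the vectors in $\C^2$. Give the Hermitian $2\times2$
matrices the real inner product $A\cdot B:=\frac12\tr(AB)$. The
matrices $a_i:=2u_iu_i^*-I_2$ satisfy
$a_i\cdot a_j=2|\langle u_i,u_j\rangle|^2-1$, and in particular have
length one. Put $\sigma:=a_1+a_2+a_3$ and $b_i:=\sigma\cdot a_i$.
For $\{i,j,k\}=\{1,2,3\}$,
\[
y_{ij}=|a_i+a_j|^2-|a_k|^2=\sigma\cdot(a_i+a_j-a_k)=b_i+b_j-b_k.
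\]
Thus $\sum_{i<j}y_{ij}=|\sigma|^2$, while
\[
\sum_{i<j}y_{ij}^2=(b_1+b_2-b_3)^2+(b_1-b_2+b_3)^2+(-b_1+b_2+b_3)^2.
\]
The right side is a convex function on the cube $|b_i|\le|\sigma|$.
At each vertex it equals $3|\sigma|^2$ or $11|\sigma|^2$.
\end{proof}

\subsection{Crossing lines and proof of the theorem}

The count below is \cite[Lemma~6.3]{KL}, carried out inside the span of
a flat and one further point.

\begin{lemma}[Crossing lines]\label{lem:crossing}
Suppose that a flat $F$ contains $k$ of the $n$ points of $P$, and
that for each $q\in P\setminus F$ the span of $F$ and $q$ contains at
most $m$ of them. Then $t_2(P)\ge(n-k)(2k-m)$.
\end{lemma}

\begin{proof}
Each $q\in P\setminus F$ is joined to $P\cap F$ by $k$ distinct lines.
A nonordinary one must pass through another of the at most $m-k$ points
that lie in the span of $F$ and $q$ but not in $F$, and each such point
spoils at most one line. This leaves at least $2k-m$ ordinary lines,
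whose only point of $P\setminus F$ is $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
If a plane contains $k\ge3n/4$ points, then $k\le\alpha n$, and
Lemma~\ref{lem:crossing} with $m=n$ gives $t_2(P)\ge(1-\alpha)n^2/2$.
Assume that there is no such plane. If a line contains $k\ge n/2$
points, then $k<3n/4$, and the same lemma with $m=3n/4$ gives
$t_2(P)\ge n^2/16$.

In the remaining case, take the vectors of Lemma~\ref{lem:isotropic}.
For all $p,q\in P$, including $p=q$, put
$y_{pq}:=4|\langle u_p,u_q\rangle|^2-1\in[-1,3]$. As in
\cite[Lemma~6.1]{KL}, we have $y_{pq}=\tr(Q_pQ_q)$, where
$Q_p:=2u_pu_p^*-\frac12I_4$. The matrices $Q_p$ sum to zero, so
$\sum_{p,q}y_{pq}=0$. They lie in the $15$-dimensional real space of
traceless Hermitian matrices, so their Gram matrix $(y_{pq})$ has rank
at most $15$. Its trace is $3n$, and Cauchy--Schwarz for its eigenvalues
gives $\sum_{p,q}y_{pq}^2\ge(3n)^2/15$. Therefore
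\begin{equation}\label{eq:global}
\sum_{p,q\in P}\bigl(y_{pq}^2-11y_{pq}\bigr)\ge\frac{3n^2}5.
\end{equation}

Each diagonal term of \eqref{eq:global} is $-24$. Group the other terms
by the line through $p$ and $q$. An ordinary line contributes two terms,
each at most $12$. A nonordinary line $L$ contributes at most zero: sum
Lemma~\ref{lem:triple} over its triples, which counts each of its pairs
$s_L-2$ times. Hence $24\,t_2(P)-24n\ge3n^2/5$, that is,
\[
t_2(P)\ge\frac{n^2}{40}+n.\qedhere
\]
\end{proof}

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{BDWY}
B.~Barak, Z.~Dvir, A.~Wigderson, and A.~Yehudayoff.
Rank bounds for design matrices with applications to combinatorial
geometry and locally correctable codes.
In \emph{Proc.\ 43rd ACM STOC}, 2011. arXiv:1009.4375.

\bibitem{Barthe}
F.~Barthe.
On a reverse form of the Brascamp--Lieb inequality.
\emph{Invent.\ Math.}, 134:335--361, 1998.

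\bibitem{BDSW}
A.~Basit, Z.~Dvir, S.~Saraf, and C.~Wolf.
On the number of ordinary lines determined by sets in complex space.
arXiv:1611.08740.

\bibitem{Beck}
J.~Beck.
On the lattice property of the plane and some problems of Dirac,
Motzkin and Erd\H{o}s in combinatorial geometry.
\emph{Combinatorica}, 3:281--297, 1983.

\bibitem{DEPRS}
D.~Dadush, F.~Eisenbrand, R.~Pinchasi, T.~Rothvoss, and N.~Singer.
Excluding a line minor via design matrices and column number bounds for
the circuit imbalance measure.
arXiv:2510.20301.

\bibitem{dBP}
M.~de Borbon and D.~Panov.
The Hirzebruch quadratic form of a hyperplane arrangement and flat
logarithmic connections.
arXiv:2601.15430.

\bibitem{deZeeuw}
F.~de Zeeuw.
Spanned lines and Langer's inequality.
arXiv:1802.08015.

\bibitem{Dowling}
T.~A. Dowling.
A class of geometric lattices based on finite groups.
\emph{J.\ Combin.\ Theory Ser.\ B}, 14:61--86, 1973.

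\bibitem{DSW}
Z.~Dvir, S.~Saraf, and A.~Wigderson.
Improved rank bounds for design matrices and a new proof of Kelly's
theorem.
\emph{Forum Math.\ Sigma}, 2:e4, 2014.

\bibitem{Forster}
J.~Forster.
A linear lower bound on the unbounded error probabilistic communication
complexity.
\emph{J.\ Comput.\ System Sci.}, 65:612--625, 2002.

\bibitem{Han}
Z.~Han.
A note on the weak Dirac conjecture.
\emph{Electron.\ J.\ Combin.}, 24(1):P1.63, 2017.

\bibitem{KL}
M.~E. Kroeker and B.~Lund.
Ordinary lines, point degrees, and matroid density.
arXiv:2610.21415.

\bibitem{Langer}
A.~Langer.
Logarithmic orbifold Euler numbers of surfaces with applications.
\emph{Proc.\ London Math.\ Soc.}, 86:358--396, 2003.

\bibitem{ST}
E.~Szemer\'edi and W.~T. Trotter.
Extremal problems in discrete geometry.
\emph{Combinatorica}, 3:381--392, 1983.

\end{thebibliography}
\endgroup
\end{document}
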